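# Locally two-pierceable families of convex sets and the Katchalski–Nashtir conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a number $k$ with the following property: if every $k$ members of a finite family of planar convex sets can be pierced by two points, then three points pierce the whole family. This was conjectured by Katchalski and Nashtir in 1999. We also show that for the same question in $\mathbb R^d$ the optimal number of points is $d+1$ or $d+2$.

## Introduction

### Piercing by two points and the Katchalski–Nashtir conjecture

A set of points *pierces* a family of sets if it meets every member. By Helly's theorem, whether one point pierces a finite family of planar convex sets is decided by its subfamilies of size three. It is natural to ask what small subfamilies say about piercing by two points. We say that a family has *property* $\Pi_2^k$ if each of its subfamilies with at most $k$ members can be pierced by two points.

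**Example.** Take a regular $(2m+1)$-gon and the $2m+1$ convex hulls of $m$ consecutive vertices. The disjoint pairs of these sets form an odd cycle, so two points do not pierce the family. However, the two vertices that flank any one of the sets pierce all the others. Thus no property $\Pi_2^k$ guarantees that two points pierce the whole family.

Such a guarantee does exist for special classes, for instance for axis-parallel boxes [DG] and for homothetic triangles [KN1]. For arbitrary convex sets Katchalski and Nashtir proposed that one extra point is always enough.

**Conjecture** [KN2]. *There is a number $k$ such that every finite family of convex sets in the plane with property $\Pi_2^k$ can be pierced by three points.*

They proved this for some restricted families. As far as we know, the general case has remained open. Property $\Pi_2^5$ implies that three of any five members have a common point, so the $(p,q)$-theorem of Alon and Kleitman [AK] bounds the number of points needed by an absolute constant. The question is whether this constant drops to three for large $k$.

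**Main Theorem.** *The Katchalski–Nashtir conjecture is true.*

The question makes sense in every dimension. Let $h(d)$ be the least number such that, for some $k$, every finite family of convex sets in $\mathbb R^d$ with property $\Pi_2^k$ can be pierced by $h(d)$ points. The Main Theorem and the Example give $h(2)=3$.

**Theorem (on higher dimensions).** *For every $d$ one has $d+1\le h(d)\le d+2$.*

In particular, three points no longer suffice in $\mathbb R^3$. We do not know which of the two values is correct for $d\ge3$. Nor do we determine the best $k$ in the Main Theorem; our proof uses Ramsey's theorem and gives a very large one.

### The three steps of the planar proof

**Sketch of the proof.** Consider a list of pairs of points $\{a_i,b_i\}$, $i=1,\dots,n$. We call it *generic* if its $2n$ points are distinct and in general position. We call it an *$\varepsilon$-transversal* of a family if each member of the family meets all but at most $\varepsilon n$ of the pairs.

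*The first step* turns the local hypothesis into a global one. It works in any dimension.

**Proposition 1.** *For every $d$ and $0<\varepsilon<1$ there is $k$ such that every finite family of open convex sets in $\mathbb R^d$ with property $\Pi_2^k$ has arbitrarily long generic $\varepsilon$-transversals.*

Each member then contains at least the fraction $(1-\varepsilon)/2$ of the $2n$ points. Following [AK], one would now take a weak net for these points. This cannot give three points in general, because the exact threshold for planar weak nets of size three is $1/2$, see [W]. We have to use the pairing.

We say that a triple $(i,j,l)$ of distinct indices *encloses* a point $z$ if there are $x\in\{a_i,b_i\}$ and $y\in\{a_j,b_j\}$ such that $z$ lies in both closed triangles $xya_l$ and $xyb_l$. A convex set that contains $x$ and $y$ and meets the $l$-th pair then contains $z$, whichever point of that pair it uses.

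A *node* of four pairs is one of their eight points, or a crossing point of two segments with ends among these points. *The second step* is the geometric part of the proof.

**Proposition 2 (about seven pairs).** *There is a number $N$ such that every generic list of $N$ pairs in the plane contains seven pairs, three of which enclose a node of the other four.*

It matters here that the enclosed point is determined by pairs other than the enclosing ones. This allows us, in *the third step*, to find by averaging one point that is enclosed by many triples.

**Proposition 3.** *There is $\beta>0$ such that for every sufficiently long generic list of $n$ pairs in the plane one can find a point $z$, sets of indices $I,J,L$ of size at least $\beta n$, and points $x_i\in\{a_i,b_i\}$ for $i\in I$ and $y_j\in\{a_j,b_j\}$ for $j\in J$, such that $z$ lies in the triangles $x_iy_ja_l$ and $x_iy_jb_l$ for all $i\in I$, $j\in J$, $l\in L$.*

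The three piercing points are $z$, a centerpoint of the partners of the $x_i$, and a centerpoint of the partners of the $y_j$.

### Methods and plan of the paper

In §1 we prove Proposition 1. The proof combines the sample compression argument of Littlestone and Warmuth [LW] with linear programming duality, used as in [AK]. In §2 we construct projective coordinates in which a long convex sequence grows rapidly. Normal forms of this kind appear in the work of Bukh and Matoušek [BM] and of Pór [Po]; we prove the version we need. In §3 we prove Proposition 2, and in §4 Proposition 3 and the Main Theorem. Apart from these arguments, the planar proof uses only the Helly, Ramsey, minimax and centerpoint theorems.

Higher dimensions are treated in §5. The upper bound uses Pach's selection theorem [Pa]. The lower bound uses a stretched moment curve, an idea taken from [BMN] and [BLN].

## §1. From property $\Pi_2^k$ to a list of pairs

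### Compact and open sets

The number of points needed to pierce a subfamily depends only on the *nerve* of the family, that is, on the collection of its subfamilies with a common point.

Given a finite family of nonempty convex sets, choose a point in the intersection of each such subfamily. Replace each member by the convex hull of the chosen points it contains. The members become compact subsets of the original ones, and the nerve is unchanged. Sufficiently small open neighborhoods of these compact sets again have the same nerve. Hence it is enough to prove our upper bounds for open sets.

For a nonempty compact convex set $K$, let $p(K)$ be its point nearest to the origin.

**Lemma 1.** *If finitely many compact convex sets in $\mathbb R^d$ have a nonempty intersection $K$, then $p(K)=p(K')$, where $K'$ is the intersection of at most $d$ of them.*

*Proof.* If $p(K)=0$, any one of the sets will do. Otherwise add to the family the open ball of radius $|p(K)|$ about the origin. By Helly's theorem, at most $d+1$ sets of the enlarged family already have empty intersection, and the ball is one of them. The intersection $K'$ of the others contains $p(K)$ and misses the ball. ∎

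### Construction of the list

*Proof of Proposition 1.* Choose $k>2d$ with
$$k^{2d}(1-\varepsilon)^{k-2d}<1 .$$
Pass to compact subsets of the members with the same nerve. Call a pair $\{p(K'),p(K'')\}$ a *candidate* if $K'$ and $K''$ are nonempty intersections of $d$ members each, repetitions allowed. There are finitely many candidates. By Lemma 1 and property $\Pi_2^k$, any $k$ members are pierced by a candidate formed from these members.

Let $\mu$ be a probability distribution on the family. Call a candidate *bad* if the members it misses have total weight greater than $\varepsilon$. Draw $k$ members independently according to $\mu$. There are at most $k^{2d}$ ways to select two $d$-tuples of positions in the sample. Fix one of them and condition on the members in these positions. If they form a bad candidate, it pierces the rest of the sample with probability at most $(1-\varepsilon)^{k-2d}$.

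So for some sample no bad candidate formed from it pierces it. Since some candidate formed from it does pierce it, there is a candidate that is not bad.

This holds for every $\mu$. By the minimax theorem, there is a probability distribution on candidates under which each member is missed with probability at most $\varepsilon$. The game has an integer matrix, so the probabilities can be taken rational. Listing the candidates with the corresponding multiplicities gives arbitrarily long $\varepsilon$-transversals. The original members are open, so a small perturbation makes such a list generic and keeps it an $\varepsilon$-transversal of the original family. ∎

## §2. Coordinates adapted to a convex sequence

Until §5 we work in the plane. Put $[x,y,t]=\det(y-x,\,t-x)$. A sequence of points $(a_i)$ is *convex* if $[a_i,a_j,a_l]>0$ whenever $i<j<l$. Its terms are then the vertices of a convex polygon, in counterclockwise order.

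Let $e<e'$ be the first two indices of a convex sequence and $f'<f$ the last two. The other indices are called *inner*. Consider the affine functions
$$U(x)=[x,a_{f'},a_f],\qquad V(x)=[a_e,x,a_f],\qquad W(x)=[a_e,a_{e'},x].$$
They are linearly independent, as one sees by evaluating at $a_e$ and $a_f$. So $u=U/V$ and $w=W/V$ are projective coordinates on the half-plane $V>0$, and passing to them preserves convex hulls. For an inner index $i$ the numbers $V(a_i)$, $u_i=u(a_i)$ and $w_i=w(a_i)$ are positive.

**Definition.** A convex sequence is *rapid* if for all inner indices $i<j$
$$u_i\ge 2u_j,\qquad w_j\ge 2w_i. \tag{1}$$

**Lemma 2.** *Every sufficiently long convex sequence has a rapid subsequence of any prescribed length.*

*Proof.* Call five arbitrary indices $e<i<j<f'<f$ *good* if the number
$$R=\frac{[a_i,a_{f'},a_f]\,[a_e,a_j,a_f]}{[a_j,a_{f'},a_f]\,[a_e,a_i,a_f]}$$
is at least $2$. We claim that any six indices contain five good ones.

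Number them $1,\dots,6$ and take $f=6$. In suitable coordinates $a_s-a_6=\rho_s(1,t_s)$, where $\rho_s>0$ and $t_1<\dots<t_5$. Then
$$R=\frac{t_{f'}-t_i}{t_{f'}-t_j}\cdot\frac{t_j-t_e}{t_i-t_e},$$
and both factors exceed $1$. If $t_3-t_2\ge t_4-t_3$, the first factor is at least $2$ for $(e,i,j,f')=(1,2,3,4)$. Otherwise the second factor is at least $2$ for $(2,3,4,5)$. This proves the claim.

By Ramsey's theorem there is a long subsequence in which any five indices are good. The first inequality in (1) holds in it and in all its subsequences. Reversing the order and reflecting the plane exchanges $u$ and $w$, so a second application of the argument gives the second inequality. ∎

For inner indices $q<r$, let $z_{qr}$ be the crossing point of the segments $a_qa_f$ and $a_ea_r$. The function $u$ is constant on lines through $a_f$, and $w$ is constant on lines through $a_e$. Hence $z_{qr}$ has coordinates $(u_q,w_r)$. Also $V(z_{qr})>0$.

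**Lemma 3.** *If $i<q<c<r<l$ are inner indices of a rapid sequence, then $z_{qr}$ lies in the triangle $a_ia_ca_l$.*

*Proof.* Use the coordinates $(u,w)$. The vectors from $z_{qr}$ to $a_i$ and to $a_l$ are $(\xi,-\xi')$ and $(-\eta',\eta)$, where by (1)
$$\xi\ge u_q>\eta'>0,\qquad \eta\ge w_r>\xi'>0 .$$
Since $\xi\eta>\xi'\eta'$, the cone spanned by these vectors contains the positive quadrant. The vector from $a_c$ to $z_{qr}$ lies in that quadrant. So a nontrivial nonnegative combination of the vectors from $z_{qr}$ to the three vertices vanishes. ∎

## §3. Seven pairs

In this section we prove Proposition 2.

### Types of homogeneous lists

Color each increasing triple of indices by the orientations of the eight triangles having one vertex in each of the three pairs. By Ramsey's theorem we may pass to a long sublist on which this color is constant. The color remains constant on further sublists.

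Let $\sigma_a$ be the sign of $[a_i,a_j,a_l]$ for $i<j<l$. For $i<l$ and $j\ne i,l$, the sign of $\sigma_a[a_i,a_l,b_j]$ depends only on whether $j<i$, or $i<j<l$, or $l<j$. These three signs, in this order, form the *type* of the sequence $(a_i)$. The type of $(b_i)$ is defined by exchanging the letters.

A reflection of the plane preserves both types. Reversing the order of the indices exchanges the first and the last sign of each type. The letters $a$ and $b$ play symmetric roles. So it is enough to treat three cases:

1. the middle sign of the type of $(a_i)$ is $-$;
2. the type of $(a_i)$ is $(+,+,+)$;
3. both middle signs are $+$, and neither type is $(+,+,+)$.

In the first two cases we reflect the plane if necessary so that $(a_i)$ is convex. By Lemma 2 we may assume that it is rapid and has fifteen inner indices. Note that $z_{qr}$ is a node of the pairs with indices $e,q,r,f$.

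### The first case: a negative middle sign

Take inner indices $i<q<c<j<c'<r<l$. Let $y$ be the crossing point of the segments $a_ia_{c'}$ and $a_ca_l$. By Lemma 3, the point $z_{qr}$ lies in the triangles $a_ia_ca_l$ and $a_ia_{c'}a_l$. Their intersection is the triangle $a_iya_l$.

By assumption, $[a_i,a_{c'},b_j]<0$ and $[a_c,a_l,b_j]<0$. So the line $a_iy$ separates $b_j$ from $a_l$, and the line $ya_l$ separates $b_j$ from $a_i$. In other words, $b_j$ lies in the angle vertical to the angle $a_iya_l$. Hence the triangle $a_ib_ja_l$ contains $y$, and therefore contains $z_{qr}$.

By Lemma 3 the triangle $a_ia_ja_l$ also contains $z_{qr}$. Thus $(i,l,j)$ encloses $z_{qr}$.

### The second case: the type $(+,+,+)$

Let $i$ and $l$ be the first and the last inner index. All other indices in this subsection are taken from the thirteen that lie between them.

The type gives $U(b_j)>0$, $W(b_j)>0$ and $V(b_j)<0$. Put
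$$s_j=-\frac{U(b_j)}{V(b_j)}>0,\qquad t_j=-\frac{W(b_j)}{V(b_j)}>0 .$$
To a triple $T=(q,c,r)$ with $q<c<r$ assign the numbers
$$\kappa(T)=\frac{w_r-w_c}{u_q-u_c}>0,\qquad m(T)=\kappa(T)\,u_c-w_c .$$
By (1) we have $u_c\le u_q-u_c$ and $w_c\le w_r-w_c$. Consequently
$$m(T)<w_r,\qquad -\frac{m(T)}{\kappa(T)}<u_q. \tag{2}$$

Let $j<q$ or $j>r$. By the type, $a_i,a_c,a_l,b_j$ are consecutive vertices of a convex quadrilateral. It contains $z_{qr}$ by Lemma 3. The affine function
$$(w_c+t_j)(U-u_cV)-(u_c+s_j)(W-w_cV)$$
vanishes on the diagonal $a_cb_j$ and is positive at $a_i$. Its value at $z_{qr}$ is a positive multiple of
$$g_j(T)=t_j-\kappa(T)s_j-m(T).$$
So $z_{qr}$ lies in the triangle $a_ia_cb_j$ if $g_j(T)\ge0$, and in the triangle $a_ca_lb_j$ if $g_j(T)\le0$. Together with Lemma 3 this gives two ways to finish:

- if $j>r$ and $g_j(T)\ge0$, then $(i,c,j)$ encloses $z_{qr}$;
- if $j<q$ and $g_j(T)\le0$, then $(c,l,j)$ encloses $z_{qr}$.

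Suppose that neither ever occurs. Let $T=(q,c,r)$ and $T'=(q',c',r')$ be triples with an index $j$ between them, $r<j<q'$. Then
$$\kappa(T')s_j+m(T')<t_j<\kappa(T)s_j+m(T). \tag{3}$$
By (1), $w_{r'}-w_{c'}\ge w_{c'}>w_r-w_c$ and $u_{q'}-u_{c'}<u_c\le u_q-u_c$. Hence $\kappa(T')>\kappa(T)$. Since $s_j$ and $t_j$ are positive, (3) yields
$$m(T')<m(T),\qquad
\frac{m(T')}{\kappa(T')}<\frac{t_j}{\kappa(T')}-s_j<\frac{t_j}{\kappa(T)}-s_j<\frac{m(T)}{\kappa(T)}. \tag{4}$$

Now let $T=(q,c,r)$ have at least four of the thirteen indices before it and at least four after it. We can apply (4) to an earlier triple $T_0$ and $T$, and also to $T$ and a later triple $T_1$. Using (2) for $T_0$ and $T_1$, we get
$$m(T)<m(T_0)<w_c,\qquad -\frac{m(T)}{\kappa(T)}<-\frac{m(T_1)}{\kappa(T_1)}<u_c .$$
These inequalities say that
$$\frac{w_c}{2u_c}<\kappa(T)<\frac{2w_c}{u_c}. \tag{5}$$

Number the thirteen indices $1,\dots,13$. Then (5) holds for $(5,6,7)$ and for $(5,6,9)$, with the same bounds. But $w_9\ge4w_7$, so $\kappa(5,6,9)\ge4\kappa(5,6,7)$. This contradiction settles the second case.

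### The third case: both types are mixed

Reversing the order if necessary, we may assume that the last sign of the type of $(a_i)$ is $-$. After a reflection we may also assume that $\sigma_a=+$.

**Lemma 4.** *Suppose that $\sigma_a=+$ and that the type of $(a_i)$ ends with $+,-$. Then $[b_j,b_{j'},a_c]>0$ whenever $j<j'$, $c<j'$ and $c\neq j$.*

*Proof.* Take six indices and number them $0,\dots,5$. Put $A_c=a_c-a_0$ and $B_j=a_0-b_j$. The determinant $\det(A_c,B_j)=-[a_0,a_c,b_j]$ is positive for $0<c<j$ and negative for $0<j<c$. So $B_2$ lies strictly inside the angle between $A_1$ and $A_3$, and $B_4$ lies strictly inside the angle between $A_3$ and $A_5$.

Since $\det(A_1,A_5)>0$, the vectors $A_1,B_2,A_3,B_4,A_5$ follow one another counterclockwise within an angle smaller than $\pi$. Therefore
$$[b_2,b_4,a_0]=\det(B_2,B_4)>0,$$
$$[b_2,b_4,a_3]=\det(B_2,B_4)+\det(A_3,B_4)+\det(B_2,A_3)>0 .$$
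Orientations depend only on the order of the indices, so the lemma follows. ∎

The middle sign of the type of $(b_i)$ is $+$. By Lemma 4, $\sigma_b=+$ and the first sign of this type is $+$ as well. Its last sign must then be $-$. Now Lemma 4 applies with the letters exchanged. We conclude that both sequences are convex and both have the type $(+,+,-)$.

Take indices $l<q<i<j$. The signs just found give
$$[a_q,a_i,b_j]<0,$$
$$[a_q,b_j,a_l]=[a_l,a_q,b_j]<0,\qquad [a_q,a_l,a_i]=-[a_l,a_q,a_i]<0,$$
$$[a_q,b_j,b_l]=-[b_l,b_j,a_q]<0,\qquad [a_q,b_l,a_i]=-[a_q,a_i,b_l]<0 .$$
The first two lines show that $a_q$ lies in the triangle $a_ib_ja_l$. The first and the third show that it lies in the triangle $a_ib_jb_l$. So $(i,j,l)$ encloses $a_q$, which is a node of the $q$-th pair and any three further pairs. Proposition 2 is proved. ∎

## §4. Three piercing points

### A point enclosed by many triples

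*Proof of Proposition 3.* Let $N$ be as in Proposition 2, and let $n\ge N$. Every set of $N$ indices contains seven indices as in that proposition. By double counting, the number of such seven-element sets is at least
$$\binom n7\Big/\binom N7\ge (n/N)^7 .$$
Four pairs have at most $8+\binom84=78$ nodes. So there are at most $78\binom n4\le4n^4$ ways to choose four pairs together with a node. Hence some point $z$ is enclosed by at least $\alpha n^3$ triples, where $\alpha=1/(4N^7)$.

Put $M=72/\alpha$ and $\beta=\alpha/(24M^2)$. If $z$ is one of the $2n$ points, set its pair aside. A line through $z$ contains at most two of the points. So for large $n$ we can draw at most $M$ lines through $z$, avoiding the remaining points, such that each resulting *double sector* (a union of two opposite sectors) contains at most $3n/M$ points.

The *class* of an index $i$ records the sector of $a_i$ and the sector of $b_i$. There are at most $4M^2$ classes. Discard the triples that contain one of the following:

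- the index set aside, which accounts for at most $3n^2$ triples;
- an index whose class has fewer than $\beta n$ elements, which accounts for at most $12M^2\beta n^3=\alpha n^3/2$ triples;
- two indices whose pairs meet a common double sector, which accounts for at most $3n^2\cdot 6n/M=\alpha n^3/4$ triples.

For large $n$ some triple $(i_0,j_0,l_0)$ enclosing $z$ remains. Let $I,J,L$ be the classes of its indices. If this triple uses $x=a_{i_0}$, put $x_i=a_i$ for all $i\in I$; otherwise put $x_i=b_i$. Define the points $y_j$ in the same way.

For points $x,y$ in different double sectors, the sign of $[z,x,y]$ is nonzero and depends only on their sectors. A triangle $xyt$ with vertices in three different double sectors contains $z$ exactly when $[z,x,y]$, $[z,y,t]$ and $[z,t,x]$ have the same sign. So all the triangles $x_iy_ja_l$ and $x_iy_jb_l$ contain $z$, because those with indices $i_0,j_0,l_0$ do. ∎

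### Proof of the Main Theorem

We use the centerpoint theorem [Ma] in the following form. For every finite set $P\subset\mathbb R^d$ there is a point, called a *centerpoint* of $P$, such that any convex set missing it misses at least $|P|/(d+1)$ points of $P$.

Take $\beta$ from Proposition 3, put $\varepsilon=\beta/4$, and take $k$ from Proposition 1. Consider a finite family of planar convex sets with property $\Pi_2^k$. By §1 we may assume that the sets are open. Choose a sufficiently long generic $\varepsilon$-transversal and apply Proposition 3 to it.

Let $x_i'$ be the other point of the pair containing $x_i$, and define $y_j'$ likewise. Let $z_1$ be a centerpoint of $\{x_i':i\in I\}$ and $z_2$ a centerpoint of $\{y_j':j\in J\}$.

Suppose that a member $C$ contains neither $z_1$ nor $z_2$. Then $C$ misses at least $\beta n/3>\varepsilon n$ of the points $x_i'$. It misses at most $\varepsilon n$ whole pairs, so it contains some $x_i$. In the same way it contains some $y_j$. Finally $|L|>\varepsilon n$, so $C$ contains $a_l$ or $b_l$ for some $l\in L$. By convexity, $z\in C$.

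Thus $z,z_1,z_2$ pierce the family. ∎

## §5. Higher dimensions

### The upper bound

We need the following result.

**Pach's selection theorem** [Pa]. *For every $d$ there is $c_d>0$ with the following property. Let $P_0,\dots,P_d\subset\mathbb R^d$ be disjoint finite sets of equal size whose union is in general position. Then there are subsets $Q_s\subset P_s$ with $|Q_s|\ge c_d|P_s|$ and a point lying in every simplex with one vertex in each $Q_s$.*

**Proposition 4.** $h(d)\le d+2$.

*Proof.* Apply Proposition 1 with $\varepsilon=c_d/(2(d+1)^2)$. From the points $a_i$ of a long generic $\varepsilon$-transversal form $d+1$ disjoint sets of size $\lfloor n/(d+1)\rfloor$. Pach's theorem gives subsets $Q_0,\dots,Q_d$ and a point $z$. Let $z_s$ be a centerpoint of $\{b_i:a_i\in Q_s\}$.

A member missing $z_s$ misses at least $|Q_s|/(d+1)>\varepsilon n$ of these points $b_i$, so it meets $Q_s$. Hence a member missing all of $z_0,\dots,z_d$ contains $z$. ∎

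### The lower bound

Fix $k$, take $n>kd^2$, and put $m=2n$. Consider the points
$$v_s=(\tau_s,\tau_s^2,\dots,\tau_s^d),\qquad \tau_s=(m^2+1)^s,\qquad s=1,\dots,m .$$
Let $z=(\zeta_1,\dots,\zeta_d)$ be a point of their convex hull. Put $\zeta_0=1$ and $r_j=\zeta_j/\zeta_{j-1}$ for $1\le j\le d$, and also $r_0=0$, $r_{d+1}=\infty$. By the Cauchy–Schwarz inequality, $r_1\le\dots\le r_d$.

The *blocks* of $z$ are the $d+1$ pairwise disjoint sets
$$\{v_s: r_j<\tau_s<r_{j+1}\},\qquad j=0,\dots,d .$$
We say that $v_s$ is *near* $z$ if $r_j/m\le \tau_s\le mr_j$ for some $1\le j\le d$. Each $j$ accounts for at most one $s$, so at most $d$ points are near $z$.

**Lemma 5.** *Let $S\subset\{v_1,\dots,v_m\}$ contain no point near $z$. If $z\in\operatorname{conv}S$, then $S$ meets every block of $z$.*

*Proof.* Write $z=\sum\lambda_sv_s$ as a convex combination of points of $S$. Fix $0\le j\le d$ and choose $s$ with $\lambda_s\tau_s^j\ge\zeta_j/m$.

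If $j<d$, then $\zeta_{j+1}\ge\tau_s\zeta_j/m$, so $\tau_s\le mr_{j+1}$. If $j>0$, then $\zeta_{j-1}\ge\zeta_j/(m\tau_s)$, so $\tau_s\ge r_j/m$. Since $v_s$ is not near $z$, it follows that $r_j<\tau_s<r_{j+1}$. ∎

Put $a_i=v_i$ and $b_i=v_{n+i}$ for $1\le i\le n$. Call a set $S$ *admissible* if it is obtained by omitting at most $d^2$ of these pairs and choosing one point from each of the others.

**Proposition 5.** *The convex hulls of the admissible sets form a family with property $\Pi_2^k$ that cannot be pierced by $d$ points.*

*Proof.* Any $k$ admissible sets together omit at most $kd^2<n$ pairs. A pair omitted by none of them pierces their convex hulls.

Let $Z$ be a set of at most $d$ points. We construct an admissible set $S$ whose convex hull misses $Z$. Points of $Z$ outside the convex hull of all the $v_s$ can be ignored. Omit the pairs containing a point near some $z\in Z$; there are at most $d^2$ of them. By Lemma 5 it remains to make $S$ avoid one block of each $z\in Z$. In particular, points with an empty block can be ignored as well.

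At most one block of $z$ contains both some $a_i$ and some $b_j$. So $z$ has at least $d$ blocks that use only one letter. Regard each of them as an interval in $\{1,\dots,n\}$ labeled by that letter. Intervals of the same point with the same label are disjoint.

We select one interval for each $z$ so that selected intervals with different labels are disjoint. At each step, among the available intervals of the points not yet treated, select one with the smallest right end $\rho$. Its point is now treated. Delete the intervals of untreated points that have the opposite label and meet the selected interval.

Every interval deleted at this step contains $\rho$, so each untreated point loses at most one interval. At most $d-1$ steps precede the treatment of any point. Therefore it still has an available interval, and the selection can be completed.

For each pair that was not omitted, put $b_i$ into $S$ if $i$ lies in a selected interval labeled $a$, and put $a_i$ into $S$ otherwise. The set $S$ is admissible and avoids all selected blocks. ∎

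Since $k$ was arbitrary, $h(d)\ge d+1$. Together with Proposition 4 this proves the theorem on higher dimensions.
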